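# The connectivity threshold for Schmidt arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stange proved that the orbit of the real line under the Bianchi group of an imaginary quadratic field K is connected exactly when the ring of integers is Euclidean. We treat all circles defined over K. The real line has discriminant D = 1. We show that the arrangement of circles of discriminant D passes from disconnected to connected at $D=|\Delta|^{2+o(1)}$, where Δ is the discriminant of K and we assume Δ ∤ 4D. Both directions are unconditional, effective and uniform in K. We also determine the connected components of Stange's original arrangement.

## 1. Introduction

Let K have discriminant $\Delta=-q$ and ring of integers $\mathcal O=\mathbb Z+\mathbb Z\tau$, where $\operatorname{Re}\tau\in\{0,\frac12\}$ and $\operatorname{Im}\tau=\sqrt q/2$. Put $\Gamma=\mathrm{SL}_2(\mathcal O)$, and let E be the subgroup generated by elementary matrices. The Schmidt arrangement is $\mathcal S_K=\Gamma\widehat{\mathbb R}$. We identify a family of circles with its union in $\widehat{\mathbb C}$.

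An *integral form* is a function
$$h(z)=m|z|^2-2\operatorname{Re}(\bar\zeta z)+m',\qquad m,m'\in\mathbb Z,\quad \zeta\in\mathcal O/\sqrt\Delta .$$
These are the dehomogenised Hermitian forms that take integer values on $\mathcal O\oplus\mathcal O$. Put $Q(h)=|\zeta|^2-mm'$, and call the integer $qQ(h)$ the *discriminant* of h.

For D > 0, let $\mathcal S_D$ be the family of circles h = 0 of discriminant D. These Γ-invariant arrangements were introduced by Martin [3], and $\mathcal S_K\subseteq\mathcal S_1$. We always assume that $\mathcal S_D$ is nonempty.

The *content* of a vector or matrix over K is the fractional ideal generated by its entries. We use the following result [3, Theorem 3.11].

> **(M)** If D is a norm from K, then $\mathcal S_D$ consists of the circles $g^{-1}\widehat{\mathbb R}$ with $g\in \mathrm{GL}_2(K)$ and $|\det g|=\sqrt D\,N\mathfrak a$, where $\mathfrak a$ is the content of g.

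So the norms D account for all circles *defined over K*, meaning all images of $\widehat{\mathbb R}$ under $\mathrm{GL}_2(K)$.

### Previous results

Stange [1] proved that $\mathcal S_K$ is connected if and only if $\mathcal O$ is Euclidean, and that otherwise it has infinitely many components. She related the components of the tangency graph to E. To prove topological disconnection she constructed a *ghost circle* disjoint from $\mathcal S_K$. She later showed that the immediate tangency graph is a forest in the non-Euclidean case [2]. Martin [4] and Sheydvasser [5] studied E through fundamental polyhedra.

Martin [3] showed that every integral circle arrangement with Zariski dense symmetry group lies, up to similarity, in some $\mathcal S_D$. He also showed that a strong form of connectivity of $\mathcal S_D$ yields generators of the class group.

Jung and Reid [6] constructed many orbits of non-crossing circles, with $D\ll q$ in our normalisation. In the opposite direction, homogeneous dynamics gives filling and intersection theorems for all but finitely many totally geodesic surfaces in a *fixed* manifold [7, 8]. These statements give no bound in terms of q. To my knowledge, the transition between the two regimes has not been located before.

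### New results

Call a family of circles *chain connected* if any two members are joined by a finite chain of members in which consecutive circles meet. Its union is then path connected.

**Theorem A.** There is an absolute constant A, and for each ε > 0 an effectively computable q(ε), such that the following hold for every K.

**(a)** Suppose $q>q(\varepsilon)$, $q\nmid4D$ and
$$D\le q^{2-\varepsilon}.$$
Then $\mathcal S_D$ is disjoint from a nonempty $\mathcal S_d$ with $d\le q^\varepsilon$. Both $\mathcal S_D$ and every Γ-orbit of circles in it have infinitely many components. For large prime q, the range extends to $D\le q^2(\log q)^{-A\log\log\log q}$.

**(b)** Suppose D is a norm from K and
$$D\ge q^2(\log q)^A.$$
Then $\mathcal S_D$ is chain connected. If D is squarefree, so is every single Γ-orbit in $\mathcal S_D$.

**(c)** If $D>2^{12}q^6$, then $\mathcal S_D$ is chain connected, whether or not D is a norm.

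Parts (a) and (b) show that the exponent 2 cannot be improved in either of them. Two cases are left open. I do not know whether the hypothesis $q\nmid 4D$ is needed in (a). For D not a norm, a gap remains between (a) and (c).

For the real line itself, we sharpen Stange's theorem to an exact description.

**Theorem B.** For every K, the connected components of $\mathcal S_K$ are the sets $\gamma E\widehat{\mathbb R}$, and distinct cosets $\gamma E\in\Gamma/E$ give distinct components. Each component is chain connected.

We use two standard facts. Every Γ-orbit of a point is dense in $\widehat{\mathbb C}$. Also, two circles $h_1=0$ and $h_2=0$ meet if and only if
$$B(h_1,h_2)^2\le4Q(h_1)Q(h_2),\qquad B(h_1,h_2)=2\operatorname{Re}(\zeta_1\bar\zeta_2)-m_1m_2'-m_1'm_2. \tag{1}$$
Implied constants are absolute unless indicated.

## 2. Proof of Theorem B

The group E is generated by the translations by $\mathcal O$ and by $z\mapsto-1/z$. It contains the stabiliser of ∞ in Γ. Each generator takes $\widehat{\mathbb R}$ to a circle meeting $\widehat{\mathbb R}$, so $T=E\widehat{\mathbb R}$ is chain connected. It remains to separate T from γT when $\gamma\notin E$.

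Put $y=\sqrt q/2$. Let $\eta=y/2$ if q is even, and $\eta=y/2-1/(8y)$ if q is odd. The point $w_0=\frac12+i\eta$ is the circumcentre of $0,1,\tau$.

Every vertex w of the Voronoi cell of 0 in $\mathcal O$ satisfies
$$w\equiv\pm w_0\pmod{\mathcal O},\qquad |w|^2=R^2:=\tfrac14+\eta^2 .$$
In particular $2\operatorname{Re}(\bar wu)\in\mathbb Z$ for all $u\in\mathcal O$. We have R < 1 for $q=3,4,7,8,11$, and R > 1 otherwise.

Suppose R > 1, and put
$$f_w(z)=|z|^2-2\operatorname{Re}(\bar wz)+1 .$$
The circles $f_w=0$ are copies of Stange's ghost circle. We check that they miss $\mathcal S_K$.

For $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma$, the circle $\gamma^{-1}\widehat{\mathbb R}$ is given by an integral form h with $Q(h)=1/q$ and
$$\zeta=(\bar ad-b\bar c)/\sqrt\Delta\equiv1/\sqrt\Delta\pmod{\mathcal O}.$$
Hence $B(f_w,h)\equiv\pm\eta/y\pmod 1$. Since $0<\eta/y\le\frac12$,
$$|B(f_w,h)|\ge\frac\eta y>\frac{\sqrt{\eta^2-3/4}}{y}=2\sqrt{Q(f_w)Q(h)} .$$
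By (1), the two circles are disjoint.

Now let K be arbitrary and $\gamma\notin E$. We may multiply γ on the left by elements of E. As in [4], do so to minimise the absolute value of the lower left entry c, which is nonzero.

By minimality $|a-uc|\ge|c|$ for every $u\in\mathcal O$. So $p=\gamma\infty=a/c$ has distance at least 1 from $\mathcal O$. After a translation, p lies in the Voronoi cell of 0. This forces R > 1.

The point p is a convex combination of the vertices of the cell, so some vertex w has $\operatorname{Re}(\bar wp)\ge|p|^2$. Thus
$$f_w(p)\le1-|p|^2\le0 .$$
As $p\in\mathcal S_K$, it lies strictly inside the circle $f_w=0$, while ∞ lies outside. This circle therefore separates γT from T. ∎

## 3. Disconnection: proof of Theorem A(a)

If there were no ghost circle of small discriminant, many modular square roots would be small simultaneously. A determinant shows that this is impossible.

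**Lemma 1.** If $\mathcal S_D$ meets $\mathcal S_d$, there is an integer a with
$$a^2\le4Dd,\qquad a^2\equiv4Dd\pmod q .$$

*Proof.* Let $h_1,h_2$ define circles that meet, and write $\zeta_i=\alpha_i/\sqrt\Delta$. Put $a=qB(h_1,h_2)$. The inequality is (1).

Modulo q we have $a\equiv\operatorname{Tr}(\alpha_1\bar\alpha_2)$, $D\equiv N\alpha_1$ and $d\equiv N\alpha_2$. The congruence follows because Δ divides $(\operatorname{Tr}\beta)^2-4N\beta$ for every $\beta\in\mathcal O$. ∎

**Lemma 2.** Let $q_0$ be a positive squarefree integer. Let $p_{i,j}$, for $1\le i\le k$ and $j\in\{0,1\}$, be distinct primes with product P. Suppose that
$$p_{i,j}\equiv cx_{i,j}^2\pmod{q_0}$$
for some integers $c,x_{i,j}$. For $s\in\{0,1\}^k$ put $d_s=\prod_ip_{i,s_i}$. Suppose that integers μ and $a_s$ satisfy
$$a_s\equiv\mu\prod_ix_{i,s_i}\pmod{q_0},\qquad 0<a_s^2\le4Dd_s$$
for all s. Then, with $n=2^k$,
$$D\ge\frac{q_0^{\,2-2/n}}{4nP}.$$

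*Proof.* Consider the $n\times n$ integer matrix
$$M=\sum_sa_s\,A_{1,s_1}\otimes\cdots\otimes A_{k,s_k},\qquad 
A_{i,0}=\begin{pmatrix}p_{i,1}&0\\0&1\end{pmatrix},\quad 
A_{i,1}=\begin{pmatrix}0&p_{i,0}\\1&0\end{pmatrix}.$$
Modulo $q_0$,
$$M\equiv\mu\bigotimes_i(x_{i,0}A_{i,0}+x_{i,1}A_{i,1}).$$
The ith factor has determinant $p_{i,1}x_{i,0}^2-p_{i,0}x_{i,1}^2\equiv0$. So M has rank at most one modulo each prime dividing $q_0$. Hence $q_0^{\,n-1}$ divides det M.

The matrix $A_{i,0}^{-1}A_{i,1}$ has eigenvalues $\pm\sqrt{p_{i,0}/p_{i,1}}$. Diagonalising these matrices gives
$$\det M=P^{n/2}\prod_{e\in\{0,1\}^k}\theta_e,\qquad \theta_e=\sum_s(-1)^{e\cdot s}\frac{a_s}{\sqrt{d_s}} .$$
Square roots of distinct squarefree positive integers are linearly independent over ℚ. So every $\theta_e$ is nonzero.

By orthogonality of characters,
$$\frac1n\sum_e\theta_e^2=\sum_s\frac{a_s^2}{d_s}\le4nD .$$
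The arithmetic–geometric mean inequality now gives $q_0^{\,n-1}\le|\det M|\le(4nPD)^{n/2}$. ∎

For composite q, the square roots must be chosen consistently. For this we use the standard product Ramsey lemma.

**Lemma 3.** Suppose $|X_i|\ge(2r)^{3^{i-1}}$ for $1\le i\le k$. Then every r-colouring of $X_1\times\cdots\times X_k$ is constant on some product of two-element subsets.

*Proof.* We may assume equality in the size bounds. The case k = 1 is clear. By induction, each slice with fixed last coordinate contains a monochromatic box. The number of possible pairs (box, colour) is at most
$$r\prod_{i<k}|X_i|^2=r(2r)^{3^{k-1}-1}<|X_k| .$$
So two slices give the same pair. ∎

**Proof of Theorem A(a).** Fix an even k such that $n=2^k>4/\varepsilon$. Let $q_0$ be the odd part of q. It is squarefree and at least q/8.

Let t be the number of prime factors of $q_0$, and put $r=2^{t+2}$ and $L=(2r)^{3^{k-1}}$. By the divisor bound, $r=q^{o(1)}$ and $L=q^{o(1)}$, effectively in ε.

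The group $(\mathbb Z/q)^\times$ has at most r square classes. So among the first $rkL+t+1$ primes there are kL that are coprime to q and lie in a single square class. Each has size $q^{o(1)}$. Write them as $p\equiv cx_p^2\pmod q$ with c fixed, and divide them into sets $X_1,\dots,X_k$ of size L.

For $(p_1,\dots,p_k)\in\prod X_i$, put $d=p_1\cdots p_k=q^{o(1)}$. Since k is even, $d\equiv x^2\pmod q$ for some integer x. So $\mathcal S_d$ contains the bounded circle with
$$m=1,\qquad\zeta=x/\sqrt\Delta,\qquad m'=(x^2-d)/q .$$

Suppose that every such $\mathcal S_d$ meets $\mathcal S_D$. Lemma 1 attaches an integer a to each tuple. It is nonzero, because $q\nmid4D$ and $\gcd(d,q)=1$.

Colour the tuple by the residue
$$\mu=a\,(x_{p_1}\cdots x_{p_k})^{-1}\bmod q_0 .$$
Since $\mu^2\equiv4Dc^k\pmod{q_0}$, there are at most $2^t\le r$ colours. Lemma 3 supplies a monochromatic box, to which Lemma 2 applies. We obtain
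$$D\ge q^{2-2/n-o(1)} .$$
For large q this contradicts $D\le q^{2-\varepsilon}$.

If q is prime, there are only two colours ±μ. Changing the signs of the integers a makes the colouring constant, so L = 2 suffices. Take k even with $\log q\le2^k\le4\log q$, and choose 2k primes with equal Legendre symbols among the first 4k primes. Then $q^{2/n}\le e^2$ and
$$\log(4nP)\ll k\log k\ll\log\log q\,\log\log\log q .$$
Lemma 2 gives the stated larger range.

In either case, some bounded circle G misses $\mathcal S_D$. Infinitely many integer translates of G bound disjoint discs, and all of these translates miss $\mathcal S_D$. Every Γ-orbit enters each disc. This gives infinitely many components. ∎

## 4. Connection: proof of Theorem A(b)

By a *continuum* we mean a compact connected set with more than one point. Every neighbourhood of a point of a continuum contains a subcontinuum, by the boundary bumping theorem [12, Chapter V].

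We will show that every continuum is crossed by a circle of the arrangement. From suitable cusps, the arrangement contains a family of equally spaced parallel lines. The task is to find such a cusp from which the continuum looks wider than the spacing.

### 4.1. A criterion for chain connectivity

**Lemma 4.** Let $\mathcal S$ be a family of circles. Suppose every continuum in ℂ has two points strictly on opposite sides of some circle of $\mathcal S$. Then $\mathcal S$ is chain connected.

*Proof.* Let Z be the union of the circles joined by finite chains to a given circle. Suppose some circle of $\mathcal S$ is not among them. Then Z, being connected, lies on one side of that circle. So $\widehat{\mathbb C}\setminus\overline Z$ has a component U.

Since $\overline Z$ is a continuum, U is simply connected and $\partial U\subseteq\overline Z$ is a continuum. Applying the hypothesis to a subcontinuum in ℂ, we find $C\in\mathcal S$ separating two points of ∂U.

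Both sides of C then meet Z, and both meet U. These two sets are connected, so C meets each of them. But a circle of $\mathcal S$ that meets Z is contained in Z, and Z is disjoint from U. ∎

### 4.2. Families of parallel lines

Let D be a norm. Let $\mathcal S$ be either $\mathcal S_D$ or, when D is squarefree, a single Γ-orbit in it.

Call a fractional ideal $\mathfrak a$ *admissible* if there is $\delta\in K$ with $|\delta|=\sqrt D\,N\mathfrak a$ and the following property. Every row v of content $\mathfrak a$ is the bottom row of some $g\in\mathrm{GL}_2(K)$ of determinant δ for which all the circles
$$\operatorname{Im}g(z)=j\sqrt q/2\qquad(j\in\mathbb Z) \tag{2}$$
belong to $\mathcal S$. Scaling g shows that admissibility depends only on the ideal class.

**Lemma 5.** There is an ideal $\mathfrak a$ such that $\mathfrak a$ and $\bar{\mathfrak a}$ are both admissible.

*Proof.* By (M), choose $C=g_0^{-1}\widehat{\mathbb R}\in\mathcal S$, where $g_0$ has content $\mathfrak a$ and determinant $\delta\in\mathfrak a^2$ with $|\delta|=\sqrt D\,N\mathfrak a$.

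*The case $\mathcal S=\mathcal S_D$.* If $v=(c,d)$ has content $\mathfrak a$, then $\delta\in c\mathfrak a+d\mathfrak a$. So there is $v'\in\mathfrak a\oplus\mathfrak a$ with $\det(v',v)=\delta$. The matrices with rows $v'-j\tau v$ and v have content $\mathfrak a$ and determinant δ. By (M), they give the circles (2). The same argument applies to $\bar{\mathfrak a}$ and $\bar\delta$.

*The case $\mathcal S=\Gamma C$, with D squarefree.* The integral ideal $\mathfrak d=\delta\mathfrak a^{-2}$ has norm D. It is therefore a product of degree one primes $\mathfrak p$ lying over distinct rational primes p. In particular it is not divisible by a rational integer greater than 1, so
$$\operatorname{Im}\mathfrak d=\operatorname{Im}\bar{\mathfrak d}=(\sqrt q/2)\mathbb Z .$$

For each $\mathfrak p\mid\mathfrak d$, identify $\mathfrak a/\mathfrak{pa}$ with $\mathbb F_p$. The reduction of $g_0$ is then singular. The map $\mathrm{SL}_2(\mathbb Z)\to\prod_{p\mid D}\mathrm{SL}_2(\mathbb F_p)$ is onto, and left multiplication of $g_0$ by $\mathrm{SL}_2(\mathbb Z)$ does not change C. So we may assume that the top row has entries in $\mathfrak{da}$. Since δ generates $\mathfrak{da}\cdot\mathfrak a$, the two rows have contents exactly $\mathfrak{da}$ and $\mathfrak a$.

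The group Γ is transitive on rows of a given content. So every v of content $\mathfrak a$ is the bottom row of some $g\in g_0\Gamma$. The linear maps
$$u\mapsto u+\lambda\det(u,v)\,v\qquad(\lambda\in\mathfrak a^{-2})$$
belong to Γ. Applied to the rows of g, they replace g(z) by $g(z)+\lambda\delta$. Since λδ runs over $\mathfrak d$, we obtain all the circles (2). Thus $\mathfrak a$ is admissible.

Repeat this argument with $\begin{pmatrix}0&-D\\1&0\end{pmatrix}g_0$, which defines the same circle C. Its bottom row has content $\mathfrak{da}$. Its determinant Dδ has absolute value $\sqrt D\,N(\mathfrak{da})$. The translations now run over $D\delta(\mathfrak{da})^{-2}=\bar{\mathfrak d}$. So $\mathfrak{da}=\delta\mathfrak a^{-1}$ is admissible, and it lies in the class of $\bar{\mathfrak a}$. ∎

### 4.3. Three short vectors

For a row $v=(c,d)\in\mathbb C^2$, write $v(z)=cz+d$. Given $z\ne z'$ in ℂ and t > 0, put
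$$\kappa^2=\frac2{(z-z')\sqrt q\,N\mathfrak a},\qquad x_1(v)=\kappa\sqrt t\,v(z),\qquad x_2(v)=\frac{\kappa\,v(z')}{\sqrt t},$$
and define a Euclidean norm by
$$\|v\|^2=|x_1(v)|^2+|x_2(v)|^2 .$$
The sign of κ will not matter. Direct calculation gives
$$x_1(v)x_2(u)-x_2(v)x_1(u)=\frac{2\det(v,u)}{\sqrt q\,N\mathfrak a}. \tag{3}$$
The absolute value of (3) is at most $\|v\|\|u\|$.

For this norm, the rank four ℤ-lattices $\mathcal M=\mathfrak a\oplus\mathfrak a$ and $\overline{\mathcal M}=\bar{\mathfrak a}\oplus\bar{\mathfrak a}$ have covolume 1. Write $\lambda_1\le\dots\le\lambda_4$ for successive minima.

The imaginary part of (3) equals $\operatorname{Tr}\big(\det(v,u)/(\sqrt\Delta\,N\mathfrak a)\big)$. This is a perfect pairing $\mathcal M\times\overline{\mathcal M}\to\mathbb Z$. The left side of (3) shows that it identifies $\overline{\mathcal M}$ isometrically with the Euclidean dual of $\mathcal M$. Mahler's transference inequality $\lambda_i(\Lambda)\lambda_{n+1-i}(\Lambda^*)\le n!$ [9, Chapter VIII] therefore gives
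$$\lambda_2(\mathcal M)\,\lambda_3(\overline{\mathcal M})\le24. \tag{4}$$

The next lemma uses topology to force equality of successive minima, in the spirit of McMullen [11].

**Lemma 6.** For every continuum $Y\subset\mathbb C$, there are distinct $z,z'\in Y$ and t > 0 such that $\lambda_3(\mathcal M)\le5$ or $\lambda_3(\overline{\mathcal M})\le5$.

*Proof.* By (4), it suffices to find parameters with $\lambda_2(\mathcal M)=\lambda_3(\mathcal M)$. Fix $z'\in Y$ and a continuum $Y_0\subseteq Y\setminus\{z'\}$. Suppose that $\lambda_2<\lambda_3$ for all $(z,t)\in Y_0\times(0,\infty)$.

The vectors of $\mathcal M$ of norm less than $\lambda_3$ span a real plane Π. Successive minima vary continuously, so Π is locally constant in (z,t). The parameter space is connected, so Π is constant. Let $u_1,u_2$ be a ℤ-basis of $\Pi\cap\mathcal M$.

By Minkowski's second theorem, the parallelogram spanned by $u_1,u_2$ has area at most
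$$\lambda_1\lambda_2\le(\lambda_1\lambda_2\lambda_3\lambda_4)^{1/2}\ll1 .$$
Its projection to the $x_1$-coordinate has area $|\kappa|^2t\,\big|\operatorname{Im}\big(u_1(z)\overline{u_2(z)}\big)\big|$. Letting $t\to\infty$, we obtain
$$\operatorname{Im}\big(u_1(z)\overline{u_2(z)}\big)=0\qquad(z\in Y_0).$$

If $u_1$ were a nonreal multiple of $u_2$, then $u_2(z)$ would vanish on all of $Y_0$, which is impossible. So $u_1,u_2$ are independent over ℂ, and $z\mapsto u_1(z)/u_2(z)$ is a Möbius map taking $Y_0$ into $\widehat{\mathbb R}$. The image is a continuum, so it contains a rational number. Hence $v(z)=0$ for some $z\in Y_0$ and some nonzero $v\in\Pi\cap\mathcal M$.

Fix this z. The plane Π is not a complex line, so $\sqrt\Delta\,v\in\mathcal M\setminus\Pi$. Therefore
$$\lambda_3\le\|\sqrt\Delta\,v\|\longrightarrow0\qquad(t\to\infty).$$
But (3) gives
$$\lambda_1\lambda_2\ge\frac{2|\det(u_1,u_2)|}{\sqrt q\,N\mathfrak a}>0$$
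for all t. This is a contradiction. ∎

### 4.4. Obtaining the right content

Assume $\lambda_3(\mathcal M)\le5$. Let W be the real span of three independent vectors of $\mathcal M$ of norm at most 5.

**Lemma 7.** There is a positive integer $H\ll(\log q)^{O(1)}$ with the following property. For every $x\in W$ with $\|x\|=240H$, some $v\in\mathcal M$ of content $\mathfrak a$ satisfies $\|v-x\|\le24H$.

*Proof.* The lattice $\mathcal N=W\cap\mathcal M$ has a basis $e_1,e_2,e_3$ of norms at most $\frac32\cdot5<8$ [9, Chapter V]. A K-line has rank two over ℚ, so we may assume $\det(e_1,e_2)\ne0$. Write $x=\sum\xi_ie_i$, and consider
$$\mathcal B=\Big\{\sum k_ie_i:\ k_i\in\mathbb Z,\ \xi_i<k_i\le\xi_i+H\Big\}.$$
This box has $H^3$ points, all within 24H of x.

Call v *p-bad* if $v\in\mathfrak p\mathcal M$ for some prime ideal $\mathfrak p$ over p. We need a point of $\mathcal B$ that is not p-bad for any p.

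*Small primes.* The image of $\mathfrak p\mathcal M$ in $\mathcal M/p\mathcal M$ has dimension at most two. If p splits, the two images intersect trivially. Since $\mathcal N$ is primitive, its image has dimension three. So at most $p^2+p-1$ classes of $\mathcal N/p\mathcal N$ are bad. Their proportion β(p) satisfies
$$1-\beta(p)\ge(1-p^{-1})(1-p^{-2}). \tag{5}$$

Extend β multiplicatively. For squarefree $d\le H$, the number of points of $\mathcal B$ that are bad at every $p\mid d$ is $\beta(d)H^3+r_d$, with $r_d\ll dH^2$.

By (5), this is a sieve of dimension one with absolute constants. The fundamental lemma of the sieve [10, Chapter 6] gives an absolute integer s such that, whenever $y^s\le H$, at least
$$\frac12H^3\prod_{p<y}(1-\beta(p))-\sum_{\substack{d<y^s\\ d\text{ squarefree}}}|r_d|$$
points are not bad at any p < y.

Take $y=\lceil C(\log q)^2\rceil$, with C a large absolute constant, and $H=y^{2s+1}$. The sum of remainders is $O(H^3/y)$. So $\gg H^3/\log y$ points survive.

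*Large primes.* Let $\mathfrak p$ lie over $p\ge y$. If $e_i\notin\mathfrak p\mathcal M$, then each row of $\mathcal B$ parallel to $e_i$ has at most $H/y+1\le2H/y$ points in $\mathfrak p\mathcal M$. By the dimension count above, such an i always exists.

The primes with $e_1\in\mathfrak p\mathcal M$ divide the nonzero integral ideal $\det(e_1,e_2)\mathfrak a^{-2}$. By (3), this ideal has norm O(q). So there are O(log q) such primes, and they remove $O(H^3(\log q)/y)$ points.

For the other primes, divide $\mathcal B$ into $H^2$ rows parallel to $e_1$. The number $\det(v,e_1)$ is constant on each row. It vanishes on at most H rows, which we discard.

On any remaining row, a prime with $v\in\mathfrak p\mathcal M$ divides $\det(v,e_1)\mathfrak a^{-2}$. This ideal has norm $O(qH^2)$ by (3). So only $O(\log(qH))$ primes affect the row, and each removes at most 2H/y points.

In total, the number of points removed at this stage is
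$$\ll H^2+\frac{H^3\log(qH)}y\ll\frac{H^3}{\sqrt y}.$$
For large C, this is smaller than the number of survivors. ∎

### 4.5. Completion of the proof

Let $Y\subset\mathbb C$ be a continuum. Take $\mathfrak a$ from Lemma 5, and take z, z′, t from Lemma 6. Replacing $\mathfrak a$ by $\bar{\mathfrak a}$ if necessary, we have an admissible ideal with $\lambda_3(\mathcal M)\le5$. Let δ be as in the definition of admissibility, and put $\phi=\delta/|\delta|$.

The real quadratic form
$$F(v)=\operatorname{Im}\big(\phi\,\overline{x_1(v)x_2(v)}\big)$$
satisfies $|F(v)|\le\|v\|^2/2$. It equals $\|v\|^2/2$ on the real plane $x_2=-i\phi\bar x_1$. This plane meets the three-dimensional space W nontrivially.

Put $\rho=24H$, and choose x in this intersection with $\|x\|=10\rho$. Lemma 7 gives v of content $\mathfrak a$ with $\|v-x\|\le\rho$. Then
$$F(v)\ge50\rho^2-10\rho^2-\tfrac12\rho^2>39\rho^2,\qquad 0<|x_1(v)x_2(v)|\le\tfrac12(11\rho)^2<61\rho^2 .$$

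Let g be the matrix with bottom row v supplied by admissibility. We have
$$g(z)-g(z')=\frac{\delta(z-z')}{v(z)v(z')}=\frac{2\sqrt D}{\sqrt q}\cdot\frac{\phi}{x_1(v)x_2(v)} .$$
Taking imaginary parts,
$$\operatorname{Im}g(z)-\operatorname{Im}g(z')=\frac{2\sqrt D}{\sqrt q}\cdot\frac{F(v)}{|x_1(v)x_2(v)|^2}>\frac{\sqrt D}{50\rho^2\sqrt q}.$$

If $D\ge(25\rho^2q)^2$, this difference exceeds $\sqrt q/2$. One of the circles (2) then strictly separates z from z′.

Since $\rho\ll(\log q)^{O(1)}$ and $\log q\ge\log3>1$, that inequality follows from $D\ge q^2(\log q)^A$ for a suitable absolute A. Lemma 4 completes the proof. ∎

## 5. Arbitrary discriminants: proof of Theorem A(c)

Every continuum is uncountable. By Lemma 4, it therefore suffices to separate two distinct points $z,z'\in\mathbb C\setminus K$.

Use the norm of §4.3 with $\mathfrak a=\mathcal O$ and t = 1. Minkowski's theorem gives a nonzero $v\in\mathcal O\oplus\mathcal O$ with $\|v\|\le2$. Hence
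$$0<|v(z)v(z')|\le\sqrt q\,|z-z'| .$$

Let $\mathfrak b$ be the content of v. Complete v to a matrix g of determinant 1 whose top row has entries in $\mathfrak b^{-1}$. Then g maps the column lattice $\mathcal O\oplus\mathcal O$ onto $\mathfrak b^{-1}\oplus\mathfrak b$. In the coordinate $w=N\mathfrak b\cdot g(\,\cdot\,)$, our two points become points u, u′ with $|u-u'|\ge q^{-1/2}$.

Put $\Lambda=\bar{\mathfrak b}\mathfrak b^{-1}$. In the new coordinate, the circles of integral forms are
$$m|w|^2-2\operatorname{Re}(\bar\zeta w)+m'=0,\qquad m,m'\in\mathbb Z,\quad\zeta\in\Lambda/\sqrt\Delta,$$
and the discriminant is still $q(|\zeta|^2-mm')$.

Since $\mathcal S_D$ is nonempty, some such $\zeta_0$ has $|\zeta_0|^2\equiv D/q\pmod1$. The same congruence holds throughout $\zeta_0+\Lambda$. Taking m = 1, we see that $\mathcal S_D$ contains every circle with centre in $\zeta_0+\Lambda$ and radius
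$$r=\sqrt{D/q}>64q^{5/2}.$$

The lattice Λ has covolume $\sqrt q/2$ and minimum at least 1. So a reduced basis has lengths at most $\sqrt q$ and angle between 60° and 120°. One of the basis vectors, b, therefore has a unit normal ν with $(u-u')\cdot\nu\ge|u-u'|/2$.

Choose a row of $\zeta_0+\Lambda$ parallel to b whose height h above u, in the direction ν, lies in $[r-2\sqrt q,\,r-\sqrt q]$. The disc $|w-u|<r$ cuts from the line of this row a chord of half-length ℓ, where
$$\sqrt q<\ell\le2r^{1/2}q^{1/4}.$$
Let ζ be the last point of the row inside this disc. Then
$$0<r^2-|\zeta-u|^2\le2\ell\sqrt q\le4r^{1/2}q^{3/4}.$$
On the other hand,
$$|\zeta-u'|^2-|\zeta-u|^2\ge2(\zeta-u)\cdot(u-u')\ge(h-2\ell)|u-u'|\ge\frac r{2\sqrt q}>4r^{1/2}q^{3/4}.$$
Thus $|\zeta-u|<r<|\zeta-u'|$, and the circle with centre ζ separates the two points. ∎
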